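\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Restricted Sumsets in Finite Nilpotent Groups]{A Short Proof of the Du--Pan Theorem on Restricted Sumsets in Finite Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nilpotent group, and let $p(G)$ be the smallest prime dividing its order. Du and Pan proved that any two distinct non-empty sets $A,B\subseteq G$ satisfy
$$
|\{a+b:\,a\in A,\ b\in B,\ a\neq b\}|\geq\min\{p(G),|A|+|B|-2\}.
$$
We deduce this from the Cauchy--Davenport and Alon--Nathanson--Ruzsa theorems by a single count, without any inverse theorem.
\end{abstract}

\maketitle

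\section{Introduction}

Groups are written additively throughout, whether or not they are abelian. For subsets $A,B$ of a group, put
$$
A+B=\{a+b:\,a\in A,\ b\in B\},\qquad
A\dotplus B=\{a+b:\,a\in A,\ b\in B,\ a\neq b\}.
$$
Let $q$ be a prime and let $X,Y$ be non-empty subsets of $\Z_q=\Z/q\Z$. The Cauchy--Davenport theorem (cf. \cite[Theorem 2.2]{N}) is the inequality
\begin{equation}\label{cd}
|X+Y|\geq\min\{q,|X|+|Y|-1\}.
\end{equation}
Its restricted analogue,
\begin{equation}\label{eh}
|X\dotplus X|\geq\min\{q,2|X|-3\},
\end{equation}
was conjectured by Erd\H os and Heilbronn and proved by Dias da Silva and Hamidoune \cite{DH}. Alon, Nathanson and Ruzsa \cite{ANR} then showed by the polynomial method that
\begin{equation}\label{anr}
|X\dotplus Y|\geq\min\{q,|X|+|Y|-2\}\qquad\text{if }|X|\neq|Y|.
\end{equation}
This gives (\ref{eh}) when $Y$ is $X$ with one element removed. Later K\'arolyi \cite{K3} weakened the hypothesis of (\ref{anr}) to $X\neq Y$.

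Now let $G$ be a non-trivial finite group, and let $p(G)$ be the smallest prime dividing $|G|$. By a theorem of Olson \cite{O}, all non-empty $A,B\subseteq G$ satisfy
\begin{equation}\label{cdg}
|A+B|\geq\min\{p(G),|A|+|B|-1\}.
\end{equation}
K\'arolyi \cite{K1} carried (\ref{eh}) over to abelian groups, and Balister and Wheeler \cite{BW} obtained the bound $|A\dotplus B|\geq\min\{p(G),|A|+|B|-3\}$ in every finite group. For nilpotent groups, Du and Pan \cite{DP} gained one more element.

\begin{Thm}[Du and Pan]\label{t1}
If $A$ and $B$ are distinct non-empty subsets of a finite nilpotent group $G$, then
$$
|A\dotplus B|\geq\min\{p(G),|A|+|B|-2\}.
$$
\end{Thm}

An example of Jayasuriya, Reich and Wheeler \cite{JRW} shows that nilpotency cannot be dropped.

The proof in \cite{DP} is an induction through a central subgroup and its quotient, with four cases and further subcases. The last case needs two inverse theorems for sets with $|A\dotplus A|=2|A|-3$. One, proved in \cite{DP}, says that the elements of such a set commute when $2|A|-3<p(G)$. The other is K\'arolyi's description \cite{K2} of such sets in abelian groups.

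The purpose of this note is to give a short proof of Theorem \ref{t1}. It neither uses nor reproves those inverse theorems, and the only additive results it quotes are (\ref{cd})--(\ref{cdg}). The induction is replaced by the following statement, which holds in all finite groups.

\begin{Thm}\label{t2}
Let $A$ and $B$ be distinct non-empty subsets of a finite group $G$, with
\begin{equation}\label{small}
|A\dotplus B|\leq|A|+|B|-3<p(G).
\end{equation}
Let $q$ be a prime and let $\pi:G\to\Z_q$ be a homomorphism which is not constant on $A\cup B$. Then $\pi$ is injective on $A$ and injective on $B$.
\end{Thm}

We apply Theorem \ref{t2} twice to a supposed counterexample. The first application produces two commuting elements of $A\cap B$. The second shows that they generate the group, and the abelian case is then immediate.

Several ingredients have precedents. Counting the sums coset by coset, beginning with those that involve one fixed coset, is the method of \cite[Section 2]{DP}. Lemma \ref{level} below takes the place of the application of Hall's theorem made there, and its level sets are used in a similar way in \cite[Proposition 2.3]{W}. Commutativity is read off from a quotient in \cite[Section 3]{DP} as well. The passage to the union and intersection in Lemma \ref{prime} is a special case of the classical Dyson transform, and it also occurs in \cite[Lemma 3.3]{W}. The simplification comes from using the count in both directions, which gives Theorem \ref{t2}, and from the freedom to change the homomorphism.

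\section{Proof of Theorem \ref{t1}}

Here we derive Theorem \ref{t1} from Theorem \ref{t2}, which is proved independently in Section 3. We begin with the theorem of \cite{K3}, which follows quickly from (\ref{anr}).

\begin{Lem}\label{prime}
If $q$ is a prime and $X,Y$ are distinct non-empty subsets of $\Z_q$, then $|X\dotplus Y|\geq\min\{q,|X|+|Y|-2\}$.
\end{Lem}

\begin{proof}
If $X\cap Y=\emptyset$, then $X\dotplus Y=X+Y$ and (\ref{cd}) applies. Otherwise $X\cup Y$ and $X\cap Y$ are non-empty sets of different sizes, and these sizes add up to $|X|+|Y|$. As $\Z_q$ is abelian, $(X\cup Y)\dotplus(X\cap Y)\subseteq X\dotplus Y$. Now apply (\ref{anr}).
\end{proof}

Suppose that Theorem \ref{t1} fails for $A,B\subseteq G$. If $|A|+|B|>p(G)+2$, discard elements until $|A|+|B|=p(G)+2$, keeping both sets non-empty and keeping an element that lies in only one of them. Thus we may assume (\ref{small}).

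Fix $a_0\in A$. If the subgroup $\langle A\cup B\rangle$ is abelian, translate both sets by $-a_0$, so that $a_0$ becomes $0$. This merely translates $A\dotplus B$. In either case, now replace $G$ by $\langle A\cup B\rangle$. This group is nilpotent and non-trivial, and $p(G)$ does not decrease. Either $G$ is non-abelian or $a_0=0$, so $\langle a_0\rangle\neq G$. Write $C=A\dotplus B$.

Nilpotency is used only in the following observation.

\medskip\noindent$(*)$ \emph{If a proper subgroup $K$ of $G$ meets $A$, then there are a prime $q\geq p(G)$ and a homomorphism $\pi:G\to\Z_q$ which vanishes on $K$ and is injective on $A$ and on $B$. In particular, $|K\cap A|=1$.}\medskip

Indeed, take a maximal subgroup containing $K$. Since $G$ is nilpotent, it is normal and has prime index $q$. Let $\pi$ be the quotient map. Then $\pi$ vanishes at some element of $A$, but not on the whole generating set $A\cup B$. So Theorem \ref{t2} applies.

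Take $\pi$ as in $(*)$ for $K=\langle a_0\rangle$, and put $X=\pi(A)$ and $Y=\pi(B)$. Since $X\dotplus Y\subseteq\pi(C)$, we have
\begin{equation}\label{chain}
|X\dotplus Y|\leq|\pi(C)|\leq|C|\leq|X|+|Y|-3<q.
\end{equation}
Lemma \ref{prime} forces $X=Y$. Hence $A$ and $B$ have the same size $n$, and there is an element $c\in A\setminus B$. By (\ref{eh}) we have $|X\dotplus X|\geq2n-3$, so (\ref{chain}) shows that
\begin{equation}\label{inj}
\pi\text{ is injective on }C.
\end{equation}

From $c+B\subseteq C$ we get $n\leq2n-3$, so $n\geq3$. The prime $p(G)$ exceeds the odd number $2n-3\geq3$, and therefore $p(G)\geq2n-1$. Now (\ref{cdg}) gives $|A+B|\geq2n-1\geq|C|+2$. Every element of $(A+B)\setminus C$ has the form $u+u$ with $u\in A\cap B$. Consequently $A\cap B$ contains two distinct elements $u$ and $v$.

The elements $u+v$ and $v+u$ of $C$ have the same image under $\pi$, so they are equal by (\ref{inj}). Thus $\langle u,v\rangle$ is abelian. It contains two elements of $A$, so by $(*)$ it is not a proper subgroup. Hence $G$ is abelian.

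Finally, choose $b\in B$ with $\pi(b)=\pi(c)$. We have $c\neq u$ because $c\notin B$. Then $\pi(b)=\pi(c)\neq\pi(u)$, so $b\neq u$ too. Hence $c+u$ and $u+b$ lie in $C$, and they are equal by (\ref{inj}). As $G$ is abelian, we get $c=b\in B$, a contradiction.\qed

\section{Proof of Theorem \ref{t2}}

Let $\pi:G\to\Z_q$ be a surjective homomorphism, where $q$ is a prime. Note that $q\geq p(G)$. For $S\subseteq G$ and $x\in\Z_q$, write
$$
S_x=\{s\in S:\,\pi(s)=x\}.
$$

\begin{Lem}\label{level}
Let $S,T\subseteq G$ with $T\neq\emptyset$ and $|S|+|T|\leq q$, and let $w\in\Z_q\setminus\pi(S)$. Then $\pi$ maps at least $|S|$ elements of $S+T$ outside $w+\pi(T)$.
\end{Lem}

\begin{proof}
Put $Y=\pi(T)$. For $i\geq1$, let
$$
X_i=\{x\in\Z_q:\,|S_x|\geq i\},\qquad Z_i=(X_i+Y)\setminus(w+Y).
$$
Since $w\notin X_i$ and $|X_i|+|Y|\leq q$, (\ref{cd}) gives
$$
|Z_i|=|(X_i\cup\{w\})+Y|-|Y|\geq|X_i|.
$$
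If $z\in Z_i$, then $(S+T)_z$ contains a set $S_x+t$ with $x\in X_i$ and $t\in T$, so it has at least $i$ elements. Therefore
\[
\sum_{z\notin w+Y}|(S+T)_z|\geq\sum_{i\geq1}|Z_i|\geq\sum_{i\geq1}|X_i|=|S|.\qedhere
\]
\end{proof}

From now on, $A$, $B$ and $\pi$ are as in Theorem \ref{t2}, and $C=A\dotplus B$. The map $\pi$ is surjective because it is not constant.

\begin{Lem}\label{count}
Let $w\in\Z_q$. If $|A_w|\geq2$ and $B\neq B_w$, then
$$
A_w\subseteq B_w\qquad\text{and}\qquad B\setminus B_w\subseteq A\setminus A_w.
$$
\end{Lem}

\begin{proof}
Put $r=|A_w|\geq2$, $Y=\pi(B)$ and $k=|Y\setminus\{w\}|\geq1$. Let $d$ be the number of $y\in Y\setminus\{w\}$ with $B_y\subseteq A$. Let $e=1$ if $A_w\subseteq B_w$, and $e=0$ otherwise. We must show that $d=k$ and $e=1$.

First we count the elements of $C$ with image in $w+Y$. For $y\in Y\setminus\{w\}$, we have $A_w+B_y\subseteq C_{w+y}$. Since $|C|<p(G)$, (\ref{cdg}) yields
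$$
|C_{w+y}|\geq|B_y|+r-1.
$$
If $w\in Y$, choose $a\in A_w$, outside $B_w$ if possible. Then $a+(B_w\setminus\{a\})\subseteq C_{w+w}$, so $|C_{w+w}|\geq|B_w|-e$. If $w\notin Y$, then $|B_w|=e=0$. In both cases, summing over $Y$ gives
\begin{equation}\label{in}
\sum_{z\in w+Y}|C_z|\geq|B|+k(r-1)-e.
\end{equation}

Next we count the other elements of $C$. Form a set $T$ by choosing one element of $B_y$ for each $y\in Y$, outside $A$ whenever possible. Let $S=A\setminus(A_w\cup T)$. Then $|S|=|A|-r-d$, and $S+T\subseteq C$ because $S\cap T=\emptyset$. Also $w\notin\pi(S)$ and
$$
|S|+|T|\leq|A|+|B|-2\leq p(G)\leq q.
$$
So Lemma \ref{level} gives
\begin{equation}\label{out}
\sum_{z\notin w+Y}|C_z|\geq|A|-r-d.
\end{equation}

Adding (\ref{in}) and (\ref{out}), we obtain
$$
|C|\geq(|A|+|B|-3)+(1-e)+(k-d)+(k-1)(r-2).
$$
The last three terms are non-negative, so by (\ref{small}) they all vanish.
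\end{proof}

We can now prove Theorem \ref{t2}. Since $(-B)\dotplus(-A)=-C$, the pair $(-B,-A)$ satisfies the same hypotheses as $(A,B)$. It is therefore enough to show that $\pi$ is injective on $A$. For the same reason, Lemma \ref{count} applies to $(-B,-A)$ and $-w$, which gives its mirror image:
\begin{equation}\label{mirror}
\begin{gathered}
\text{if }|B_w|\geq2\text{ and }A\neq A_w,\\
\text{then }B_w\subseteq A_w\text{ and }A\setminus A_w\subseteq B\setminus B_w.
\end{gathered}
\end{equation}
The hypotheses and conclusion of Lemma \ref{count} together imply the hypotheses of (\ref{mirror}), and vice versa. So if either statement applies to some $w$, then both do, and their four inclusions give $A=B$. Hence neither applies to any $w$.

Suppose now that $|A_w|\geq2$ for some $w$. Since Lemma \ref{count} does not apply, $B=B_w$. Then $A\neq A_w$, because $\pi$ is not constant on $A\cup B$. Since (\ref{mirror}) does not apply, $B$ consists of a single element $b$. But then $C=(A\setminus\{b\})+b$ has at least $|A|-1=|A|+|B|-2$ elements, contrary to (\ref{small}). This proves Theorem \ref{t2}, and with it Theorem \ref{t1}.\qed

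\begin{Rem}
Theorem \ref{t1} needs (\ref{cdg}) only for nilpotent groups, where it follows from Lemma \ref{level} by induction on $|G|$. We may assume that $|A|+|B|-1\leq p(G)$ and, translating $A$ on the left and $B$ on the right, that $0\in A\cap B$. Take any surjective homomorphism $\pi:G\to\Z_q$ with $q$ prime. By induction in $\ker\pi$ (or trivially if $\ker\pi=\{0\}$), the subset $(A_0+B_0)\cup(B\setminus B_0)$ of $A+B$ has at least $|A_0|+|B|-1$ elements, all with image in $\pi(B)$. Lemma \ref{level}, with $S=A\setminus A_0$, $T=B$ and $w=0$, supplies $|A|-|A_0|$ more. Thus the only additive results on which Theorem \ref{t1} depends are (\ref{cd}) and (\ref{anr}), both for groups of prime order.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ANR} N. Alon, M. B. Nathanson and I. Z. Ruzsa, \emph{Adding distinct congruence classes modulo a prime}, Amer. Math. Monthly \textbf{102} (1995), 250--255.

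\bibitem{BW} P. Balister and J. P. Wheeler, \emph{The Erd\H os--Heilbronn problem for finite groups}, Acta Arith. \textbf{140} (2009), 105--118.

\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. \textbf{26} (1994), 140--146.

\bibitem{DP} S. Du and H. Pan, \emph{Restricted sumsets in finite nilpotent groups}, Acta Arith. \textbf{178} (2017), 101--123. Section numbers and the description of the proof refer to arXiv:1206.6160.

\bibitem{JRW} S. M. Jayasuriya, S. D. Reich and J. P. Wheeler, \emph{On the inverse Erd\H os--Heilbronn problem for restricted set addition in finite groups}, arXiv:1210.6509.

\bibitem{K1} G. K\'arolyi, \emph{The Erd\H os--Heilbronn problem in Abelian groups}, Israel J. Math. \textbf{139} (2004), 349--359.

\bibitem{K2} G. K\'arolyi, \emph{An inverse theorem for the restricted set addition in Abelian groups}, J. Algebra \textbf{290} (2005), 557--593.

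\bibitem{K3} G. K\'arolyi, \emph{Restricted set addition: the exceptional case of the Erd\H os--Heilbronn conjecture}, J. Combin. Theory Ser. A \textbf{116} (2009), 741--746.

\bibitem{N} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Graduate Texts in Mathematics 165, Springer, New York, 1996.

\bibitem{O} J. E. Olson, \emph{On the sum of two sets in a group}, J. Number Theory \textbf{18} (1984), 110--120.

\bibitem{W} Y. Wang (corresponding author), \emph{A restricted sumset analogue of Chowla's theorem}, arXiv:2612.06904.

\end{thebibliography}

\end{document}
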